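\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A sharp Robin threshold for an indefinite weight problem]{A sharp Robin threshold for the symmetry of optimizers of the principal eigenvalue with indefinite weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimization of the positive principal eigenvalue of the Laplacian with a bang-bang indefinite weight, under a volume constraint on the favorable set and Robin conditions with parameter $\be$. Lamboley, Laurain, Nadin and Privat solved this problem on an interval, and asked whether the centered ball is optimal in a ball for large finite $\be$. We prove that, in every dimension $N\ge2$ and for all values of the other parameters, there is a single finite threshold $\be^*$. Above it the centered ball is the only minimizer, below it no minimizer is radial, and at $\be^*$ radial and non-radial minimizers coexist. In contrast with dimension one, $\be^*$ is strictly larger than the threshold of linear stability. We also prove that, under Neumann conditions, optimal sets reach the boundary in every Lipschitz domain and for every admissible volume.
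\end{abstract}

\maketitle

\noindent\textbf{AMS classification:} 35P15, 49Q10, 49R05, 92D25.

\section{Introduction}

\subsection{The optimal design problem}

Let $\Om\subset\R^N$ be a bounded Lipschitz domain, and let $\kappa>0$, $c\in(0,1)$ and $\be\in[0,+\infty]$. When $\be=0$ we always assume that $c<1/(\kappa+1)$. A measurable set $E\subset\Om$ is \emph{admissible} if $|E|=c|\Om|$, and sets are identified up to null sets. With $m_E=\kappa\one_E-\one_{\Om\setminus E}$, the problem
\begin{equation}\label{eq:EV}
\Delta\ph+\la m_E\ph=0\ \text{ in }\Om,\qquad \partial_n\ph+\be\ph=0\ \text{ on }\partial\Om
\end{equation}
has exactly one positive eigenvalue with a positive eigenfunction. It is simple and is given by
\begin{equation}\label{eq:Ray}
\la(\be,E)=\min\left\{\frac{\int_\Om|\nabla v|^2+\be\int_{\partial\Om}v^2}{\int_\Om m_Ev^2}\ :\ v\in H^1(\Om),\ \int_\Om m_Ev^2>0\right\}.
\end{equation}
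The value $\be=+\infty$ stands for Dirichlet conditions. In the diffusive logistic model, $E$ is the favorable part of the habitat and $\la(\be,E)$ is the survival threshold of the population \cite{CC}. This leads to the following problem.

\begin{quote}
\noindent\textbf{Optimal location of the favorable set.} \emph{Describe the solutions of}
\begin{equation}\label{P}
\Lambda(\be)=\min\{\la(\be,E)\ :\ E\text{ admissible}\}.
\end{equation}
\end{quote}

Lamboley, Laurain, Nadin and Privat \cite{LLNP} proved three theorems on \eqref{P}. First, on an interval there is an explicit threshold $\be^*$: the optimal set is a centered interval if $\be>\be^*$, and an interval attached to an endpoint if $\be<\be^*$. Second, if $N\ge2$ and $\partial\Om$ is connected and of class $\mathcal C^1$, an open rotationally symmetric set with finitely many components can be optimal only if $\Om$ is a ball with the same center. Third, if $\Om$ is a ball, $\be=0$ and $N\in\{2,3,4\}$, the centered ball is not optimal. They left open whether the centered ball is optimal for some finite $\be$, and whether there is a threshold as in dimension one.

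\subsection{New results}

Our \textbf{first result} answers these questions in all dimensions. Let $B$ be the unit ball, and let $B_\rho$, with $\rho=c^{1/N}$, be the admissible centered ball. We write $\la_\circ(\be)=\la(\be,B_\rho)$ and denote the corresponding eigenfunction by $U_\be(|x|)$. Let $\be^-$ be the unique positive zero of
\[
\delta(\be)=\be^2-(N-1)\be-\la_\circ(\be),
\]
and let $\be^+=\inf\{\be>0:|U_\be'(\rho)|\le\be U_\be(\rho)\}$. Both numbers are determined by equations involving only Bessel functions.

\begin{theorem}\label{th:main}
Let $N\ge2$, $\Om=B$, $\kappa>0$ and $c\in(0,1)$. There exists $\be^*=\be^*(N,\kappa,c)$ such that
\begin{itemize}
\item if $\be>\be^*$, then $B_\rho$ is the only solution of \eqref{P};
\item if $\be<\be^*$, then no solution of \eqref{P} is radially symmetric;
\item if $\be=\be^*$, then $B_\rho$ is a solution of \eqref{P}, and there is also a non-radial solution.
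\end{itemize}
Moreover, $N-1<\be^-<\be^*\le\be^+<+\infty$.
\end{theorem}

For $N=1$ the conditions defining $\be^-$ and $\be^+$ both reduce to $\be^2=\la_\circ(\be)$, which gives the threshold of \cite{LLNP} after rescaling. For $N\ge2$, the centered ball is linearly stable as soon as $\be>\be^-$. It is therefore stable but not optimal for $\be^-<\be<\be^*$, and the threshold cannot be found by linearization.

Together with the second theorem of \cite{LLNP} and a scaling, Theorem \ref{th:main} classifies the rotationally symmetric optimizers.

\begin{corollary}
Let $N\ge2$, and let $\partial\Om$ be connected and of class $\mathcal C^1$. An admissible open rotationally symmetric set $E$ with finitely many components solves \eqref{P} if and only if $\Om$ and $E$ are concentric balls and the radius $R$ of $\Om$ satisfies $\be R\ge\be^*(N,\kappa,c)$.
\end{corollary}

The main difficulty is to show that the symmetry, once it holds, persists when $\be$ increases. We deduce this from an inequality of Payne--Rayner type (Proposition \ref{prop:PR}), which gives a differential inequality for $\Lambda$. In dimension two, checking its hypothesis involves evaluating a few elementary functions at given points.

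\medskip

Our \textbf{second result} concerns arbitrary domains. For $\la>0$, set
\[
\sigma_\Om(\la)=\inf\left\{\int_{\R^N\setminus\Om}\big(|\nabla v|^2+\la v^2\big)\ :\ v\in H^1(\R^N),\ \int_{\partial\Om}v^2=1\right\}.
\]
This number is positive by the trace inequality.

\begin{theorem}\label{th:touch}
Let $\Om$ be a bounded Lipschitz domain, and assume that $\be<\sigma_\Om(\Lambda(\be))$. Then no solution of \eqref{P} is compactly contained in $\Om$. The assumption holds for every $\Om$ if $\be=0$, and for convex $\Om$ if $\be^2<\Lambda(\be)$.
\end{theorem}

Some questions are not settled here. We have no closed formula for $\be^*$ when $N\ge2$. We do not describe the non-radial minimizers, nor do we prove that they reach $\partial B$ for all $\be<\be^*$. Theorem \ref{th:touch} does not show that the contact set has positive surface measure.

\medskip

Section \ref{sec:prelim} reviews earlier work and collects the facts that we need. Section \ref{sec:nec} gives necessary conditions for a radial set to be optimal, and Section \ref{sec:touch} proves Theorem \ref{th:touch}. The Payne--Rayner inequality is proved in Section \ref{sec:PR}, and its hypothesis is checked in Section \ref{sec:H}. Section \ref{sec:proof} concludes the proof of Theorem \ref{th:main}.

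\section{Preliminaries and state of the art}\label{sec:prelim}

\subsection{Earlier work}

In dimension one, the Neumann problem was solved in \cite{LY}, and the Robin problem among intervals in \cite{HKL}, before the complete solution of \cite{LLNP}. An anisotropic version is treated in \cite{PPS}. In a ball with $\be=+\infty$, Schwarz symmetrization shows that $B_\rho$ is the only solution; see \cite{CGIKO,LLNP}. For large $\be$, it is proved in \cite{LLNP} that $B_\rho$ is the best \emph{radial} set. The regularity of the free boundary in problems of this kind is studied in \cite{FMP}. For a semilinear Robin problem, Berestycki and Wei \cite{BW} found a threshold between interior and boundary concentration in a singular limit.

For $\be=0$, it has been expected that optimal sets reach $\partial\Om$; see \cite[Open Problem 1]{MNP} and the introduction of \cite{MPV}. This is known for orthotopes \cite{LLNP}, and monotonicity results in cylinders are given in \cite{AC1}. In smooth domains it is known for small $c$, with a precise asymptotic description of the optimal set \cite{MPV,FMPV}.

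Several of our tools are classical. The level set estimate of Lemma \ref{lem:level} follows Talenti \cite{Ta}. The bound $\be^*\le\be^+$ is an adaptation of the argument of Bossel \cite{Bo} and Daners \cite{Da}. Proposition \ref{prop:PR} is modeled on the reverse H\"older inequality of Payne and Rayner \cite{PR}. The use of translations to prove instability goes back to Casten and Holland \cite{CH} and Matano \cite{Ma}.

\subsection{Optimality conditions}

Problem \eqref{P} has a solution. Every solution $E$ is a superlevel set $\{\ph>\alpha\}$ of its positive eigenfunction; see \cite[Section 2.4]{LLNP} and \cite{AC1,AC2}. The level sets $\{\ph=t\}$ are negligible, because $\Delta\ph\neq0$ a.e. In the ball and for finite $\be$, the function $\ph$ belongs to $W^{2,p}(B)$ for all $p<\infty$ and is positive on $\overline B$. By \eqref{eq:Ray},
\begin{equation}\label{eq:F}
\cF(v,E):=\int_\Om|\nabla v|^2+\be\int_{\partial\Om}v^2-\Lambda(\be)\int_\Om m_Ev^2\ \ge\ 0
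\end{equation}
for every $v\in H^1(\Om)$ and every admissible $E$. Equality with $v\ne0$ holds only if $E$ is a solution and $v$ is its eigenfunction.

The functions $\Lambda$ and $\la_\circ$ are infima of nondecreasing affine functions of $\be$. They are thus concave and nondecreasing, and locally Lipschitz on $(0,\infty)$. Wherever $\Lambda$ is differentiable, every solution $E$ satisfies
\begin{equation}\label{eq:der}
\Lambda'(\be)=\int_{\partial\Om}\ph^2\Big/\int_\Om m_E\ph^2 .
\end{equation}
The function $\la_\circ$ is smooth, and $\la_\circ'>0$ is given by the same formula. By \eqref{eq:Ray}, $\la_\circ(\be)/\be$ is nonincreasing. Hence $\delta(\be)/\be$ is increasing, $\be^-$ is well defined, and $\be^->N-1$.

\subsection{The radial eigenfunction}\label{ss:rad}

When $\Om=B$, we divide the Lebesgue and surface measures by $|\partial B|$, so that the sphere of radius $r$ has area $w(r)=r^{N-1}$. Fix $\be\in(0,\infty)$ and write $\la=\la_\circ(\be)$, $m=m_{B_\rho}$ and $U=U_\be$, normalized by $U(1)=1$. Then $V=-U'$ satisfies $(wV)'=\la mUw$ and $V(1)=\be$. So $wV$ increases on $(0,\rho)$ and decreases on $(\rho,1)$, and $V>0$ on $(0,1]$. We set
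\[
g=\frac VU,\qquad h(r)=\frac1{wUV}\int_0^rV^2w,\qquad \cK=\be(1+h(1)).
\]
From $(wUV)'=(\la mU^2-V^2)w$ we get
\begin{equation}\label{eq:gh}
(wg)'=w(g^2+\la m),\qquad h'=(1+h)g-\frac{\la mh}g,\qquad \cK=\la\int_0^1mU^2w .
\end{equation}
On $[\rho,1]$ we also define
\[
\zeta=\frac{1+h(1)}{1+h},\qquad Z(r)=1+\frac1\be\int_r^1V^2w,\qquad \bar z(r)=\frac1w\Big(\be+\la\int_r^1w\Big).
\]

\begin{lemma}\label{lem:rad}
\begin{enumerate}
\item The function $g$ is increasing on $(0,\rho)$, and $\max g=\max\{g(\rho),\be\}$.
\item On $(0,\rho)$, $2g(1+h)=r(g^2+\la\kappa)-(N-2)g=(rg)'$.
\item If $\be\ge N-2$, then $rg\ge N-2$ on $[\rho,1]$.
\item On $[\rho,1]$, $1\le U\le Z\le\zeta$ and $\be\le\bar z\le g\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $g'(0)=\la\kappa/N>0$. At any zero $r\neq\rho$ of $g'$, $g''=(N-1)g/r^2>0$.

(2) On $(0,\rho)$, the derivative of $r^N(V^2+\la\kappa U^2)-(N-2)wUV$ is $2\la\kappa U^2w$. On the other hand, $\la\kappa\int_0^rU^2w=wUV(1+h)$.

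(3) On $(\rho,1)$, $(rg)'=g(rg-N+2)-\la r$. If $rg<N-2$ at some point, this persists up to $r=1$, where $g=\be$.

(4) The inequality $wV\ge\be$ gives $Z\ge U$. Since $wUV=\be+\int_r^1(V^2+\la U^2)w\ge\be Z$, we have $\cK=\be Z+h\,wUV\ge\be Z(1+h)$, that is, $\zeta\ge Z$. Finally, $\bar z\ge g$ by \eqref{eq:gh}, so that
\[
\Big(\log\frac{\bar z}{g\zeta}\Big)'=\frac\la g-\frac\la{\bar z}+\frac{\la h}{g(1+h)}\ge0,
\]
and $\bar z=g\zeta$ at $r=1$.
\end{proof}

\section{Necessary conditions for a radial optimizer}\label{sec:nec}

In this section $\Om=B$ and $\be<\infty$.

\begin{lemma}\label{lem:radial}
If a radial set $E$ solves \eqref{P}, then $\be>0$ and $E=B_\rho$.
\end{lemma}

\begin{proof}
By simplicity, the eigenfunction is radial, say $\ph=Y(|x|)$, and $E=\{\ph>\alpha\}$. Write $\la=\Lambda(\be)$. Then $Y''+\frac{N-1}rY'+p(Y)=0$, where $p(t)=\la\kappa t$ for $t>\alpha$ and $p(t)=-\la t$ for $t\le\alpha$. The energy $\frac12Y'^2+\int_\alpha^Yp$ is nonnegative and nonincreasing. As $Y$ is not constant, $Y(0)\ne\alpha$, and so $Y'\neq0$ for small $r>0$. If $Y'$ has no zero in $(0,1]$, the boundary condition gives $\be>0$ and $Y'<0$, and we are done.

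Otherwise, let $r_0\in(0,1]$ be the first zero of $Y'$. Since $\int_0^{r_0}m_EYw=0$, the function $Y$ crosses the level $\alpha$ at exactly one point $r_1\in(0,r_0)$. For $f$ Lipschitz with $f(0)=0$, set
\begin{equation}\label{eq:q}
\mathfrak q(f)=\int_0^1\Big(f'^2+\frac{N-1}{r^2}f^2-\la m_Ef^2\Big)w+\be f(1)^2-\frac{\la(\kappa+1)\alpha}{|Y'(r_1)|}\,w(r_1)f(r_1)^2 .
\end{equation}
Let $v_\varepsilon=\ph+\varepsilon f(r)x_1/r$. Let $E_\varepsilon$ be obtained from $E$ by translating the interface $\{|x|=r_1\}$ by $-\varepsilon f(r_1)Y'(r_1)^{-1}e_1$, which preserves the volume. Integrating over the thin layer between the two spheres, we find
\[
\int_B(\one_{E_\varepsilon}-\one_E)(v_\varepsilon^2-\alpha^2)=\frac{\varepsilon^2\alpha\,w(r_1)f(r_1)^2}{N|Y'(r_1)|}+o(\varepsilon^2).
\]
Therefore $\cF(v_\varepsilon,E_\varepsilon)=\varepsilon^2\mathfrak q(f)/N+o(\varepsilon^2)$, and $\mathfrak q\ge0$.

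Differentiating the equation for $Y$ shows that $Y'$ solves the Euler equation of $\mathfrak q$ on $(0,r_0)$, including the jump condition at $r_1$. Hence $f_0=Y'\one_{[0,r_0]}$ satisfies $\mathfrak q(f_0)=0$, and the bilinear form $\mathfrak q(f_0,\cdot)$ vanishes. But for $f$ supported near $r_0$ with $f(r_0)=1$,
\[
\mathfrak q(f_0,f)=w(r_0)Y''(r_0)=-w(r_0)\,p(Y(r_0))\ne0 .
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:delta}
If $\be>0$ and $B_\rho$ solves \eqref{P}, then $\delta(\be)>0$.
\end{lemma}

\begin{proof}
Extend $U$ beyond $r=1$ by its equation. For small $\xi\in\R^N$, let $v_\xi=U(|x-\xi|)$, and write $\mathcal Bf=\frac12f'(1)+\be f(1)$. We integrate by parts, and expand the spherical means of $v_\xi^2$, which depend on $\xi$ only through $|\xi|$. Since $\mathcal B(U^2)=0$, this gives
\[
0\le\cF(v_\xi,B_\rho+\xi)=\int_{\partial B}v_\xi(\partial_nv_\xi+\be v_\xi)=\frac{|\xi|^2}{2N}\,\mathcal B\Delta(U^2)+\frac{|\xi|^4}{8N(N+2)}\,\mathcal B\Delta^2(U^2)+O(|\xi|^6).
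\]
Near $r=1$ we have $\Delta U=\la U$. With $T=U''-U'/r=\la U+NV/r>0$, it follows that
\[
\Delta(U^2)=2V^2+2\la U^2,\qquad \Delta^2(U^2)=\frac{4(N-1)}N\,T^2+8\la V^2+4\la^2\Big(1+\frac1N\Big)U^2 .
\]
At $r=1$, $V'+\be V=\delta$ and $T'+\be T=N(\delta-\be)$. Thus $\mathcal B\Delta(U^2)=2\be\delta$, which forces $\delta\ge0$. If $\delta=0$, then $\mathcal B\Delta^2(U^2)=-4(N-1)\be T(1)<0$, which is impossible.
\end{proof}

\section{Contact with the boundary (Proof of Theorem \ref{th:touch})}\label{sec:touch}

Here $\Om$ is any bounded Lipschitz domain, and $\Lambda=\Lambda(\be)$. Let $G$ be the inverse of $-\Delta+\Lambda$ under the Robin condition, and let $\Gamma$ be the decaying fundamental solution of this operator in $\R^N$. The kernel of $G$ is $\Gamma(x-y)+R(x,y)$, where $R$ is smooth and symmetric on $\Om\times\Om$ and $\Delta_xR=\Lambda R$. We also write $R$ for the operator with this kernel.

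\begin{lemma}\label{lem:trans}
Let $E\Subset\Om$ solve \eqref{P}, and let $f=\ph\one_E$. Then
\[
\Phi(\xi)=\iint f(x)f(y)R(x+\xi,y+\xi)\,dx\,dy
\]
satisfies $\Phi(\xi)\le\Phi(0)$ whenever $E+\xi\Subset\Om$.
\end{lemma}

\begin{proof}
Since $\ph=\Lambda(\kappa+1)Gf$, we have $\Lambda(\kappa+1)\langle f,Gf\rangle=\|f\|_2^2$. Let $f_\xi=f(\cdot-\xi)$ and $v=Gf_\xi$. By \eqref{eq:F} and the Cauchy--Schwarz inequality,
\[
\langle f_\xi,v\rangle=\int_\Om(|\nabla v|^2+\Lambda v^2)+\be\int_{\partial\Om}v^2\ge\Lambda(\kappa+1)\int_{E+\xi}v^2\ge\Lambda(\kappa+1)\frac{\langle f_\xi,v\rangle^2}{\|f\|_2^2}.
\]
Hence $\langle f_\xi,Gf_\xi\rangle\le\langle f,Gf\rangle$. The contribution of $\Gamma$ does not depend on $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:touch}]
Let $f\in L^2(\Om)$ have compact support in $\Om$, and let $v=\Gamma*f$. The variational principle for $G$ gives
\[
\langle f,Gf\rangle\ge2\langle f,v\rangle-\int_\Om(|\nabla v|^2+\Lambda v^2)-\be\int_{\partial\Om}v^2 .
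\]
Since $\langle f,v\rangle=\int_{\R^N}(|\nabla v|^2+\Lambda v^2)$, we obtain
\[
\langle f,Rf\rangle\ge\Big(1-\frac\be{\sigma_\Om(\Lambda)}\Big)\int_{\R^N\setminus\Om}(|\nabla v|^2+\Lambda v^2).
\]
So $R$ is a positive semidefinite kernel, and $\langle f,Rf\rangle>0$ if $f\ge0$ and $f\neq0$. By taking difference quotients, we see that the kernels $\partial_{x_i}\partial_{y_i}R$ are positive semidefinite too. If a solution $E\Subset\Om$ existed, the function $\Phi$ of Lemma \ref{lem:trans} would satisfy
\[
\Delta\Phi(0)=2\Lambda\langle f,Rf\rangle+2\sum_{i=1}^N\iint f(x)f(y)\,\partial_{x_i}\partial_{y_i}R(x,y)\,dx\,dy>0 .
\]
This is impossible at a local maximum.

Finally, let $\Om$ be convex. Exterior normal coordinates then have Jacobian at least $1$, and $\int_0^\infty(v'^2+\la v^2)\ge\sqrt\la\,v(0)^2$ along each normal. Hence $\sigma_\Om(\la)\ge\sqrt\la$.
\end{proof}

\section{Comparison with the centered ball}\label{sec:PR}

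From now on $\Om=B$.

\subsection{Level sets and the upper bound}

\begin{lemma}\label{lem:level}
Let $0<\be<\infty$. Let $E=\{\ph>\alpha\}$ be admissible, where $\ph>0$ solves \eqref{eq:EV} with $\la=\la(\be,E)$. Define $u$ on $[0,1]$ by $|\{\ph>u(r)\}|=|B_r|$, and set $y=-u'/u$. There exist nonnegative functions $s$, $\gamma$ and $z$, with $z$ locally absolutely continuous on $(0,1]$, $z=O(r)$ at $0$ and $z(1)=\be$, such that
\begin{gather}
\int_Bm_E\ph^2=\int_0^1mu^2w,\qquad \int_{\partial B}\ph^2=u(1)^2+2\int_0^1su^2w,\label{eq:l1}\\
(wuz)'=wu(\la m-\be s),\qquad (wz)'=w(\la m+\gamma^2),\label{eq:l2}\\
\gamma^2=yz-\be s,\qquad \gamma\ge y-s .\label{eq:l3}
\end{gather}
\end{lemma}

\begin{proof}
Since $\ph$ is Lipschitz and its level sets are negligible, $u$ is strictly decreasing and absolutely continuous \cite{Ra}. Moreover $u(\rho)=\alpha$. Let $P(r)$ be the perimeter of $\{\ph>u(r)\}$ relative to $B$, and let $S(r)$ be the area of $\{\ph>u(r)\}\cap\partial B$. Set
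\[
s=\frac{Sy}w,\qquad F(r)=\la\int_0^rmuw-\be\int_{\partial B}(\ph-u(r))_+,\qquad z=\frac F{wu}.
\]
Then \eqref{eq:l1} and the first identity in \eqref{eq:l2} hold. Integrating \eqref{eq:EV} over $B$ gives $F(1)=\be u(1)$.

Test \eqref{eq:EV} with $(\ph-t)_+$ and differentiate in $t$. For almost every level $t=u(r)$, this gives
\[
J:=-\frac d{dt}\int_{\{\ph>t\}}|\nabla\ph|^2=F-\be uS .
\]
In particular $0\le F\le Cr^N$. The coarea formula and the Cauchy--Schwarz inequality give $P^2\le Jw/|u'|$, and the isoperimetric inequality in $\R^N$ gives $P+S\ge w$. Thus $yz-\be s=yJ/(wu)$ is nonnegative, and its square root $\gamma$ satisfies
\begin{equation}\label{eq:iso}
\gamma\ge\frac{yP}w\ge y-s .
\end{equation}
On the preimage of the exceptional levels, $u'=0$ a.e. There $y=s=0$, and we take $\gamma=0$. The second identity in \eqref{eq:l2} follows from the first.
\end{proof}

\begin{proposition}\label{prop:upper}
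If $|U_\be'(\rho)|\le\be U_\be(\rho)$, then $B_\rho$ solves \eqref{P}. This is the case for all large $\be$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rad}, $g\le\be$ on $(0,1]$. Apply Lemma \ref{lem:level} to a solution $E$. The function $\mathcal N=wu^2(z-g)$ vanishes at $0$ and at $1$. By \eqref{eq:gh}, \eqref{eq:l2} and \eqref{eq:l3},
\[
\frac{\mathcal N'}{wu^2}=(\Lambda-\la_\circ)m-\gamma^2-g^2+2gy-2\be s\le(\Lambda-\la_\circ)m-(\gamma-g)^2+2s(g-\be).
\]
Integration gives $(\Lambda-\la_\circ)\int_Bm_E\ph^2\ge0$, so that $\Lambda=\la_\circ$. As $\be\to\infty$, $g(\rho)$ converges to its value for the Dirichlet eigenfunction, which is finite.
\end{proof}

\subsection{An inequality of Payne--Rayner type}

We say that $\be$ satisfies \eqref{H} if, in the notation of Section \ref{ss:rad},
\begin{equation}\label{H}\tag{H}
\delta(\be)\ge0\qquad\text{and}\qquad 2g\le\be\Big(Z+\frac1Z\Big)\ \text{ on }[\rho,1].
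\end{equation}

\begin{proposition}\label{prop:PR}
Let $\be$ satisfy \eqref{H}, and let $q\ge1$. Let $E$ be an admissible set with $\la(q\be,E)=\la_\circ(\be)$, and assume that $E$ is a superlevel set of its eigenfunction $\ph$. Then
\begin{equation}\label{eq:PR}
\frac{\int_Bm_E\ph^2}{\int_{\partial B}\ph^2}\le q^2\,\frac{\int_Bm_{B_\rho}U_\be^2}{\int_{\partial B}U_\be^2}=\frac{q^2}{\la_\circ'(\be)} .
\end{equation}
If $q=1$ and equality holds, then $E=B_\rho$.
\end{proposition}

\begin{proof}
Write $\la=\la_\circ(\be)$, and apply Lemma \ref{lem:level} to $\ph$ with the Robin parameter $q\be$. We have to show that $\la\int_Bm_E\ph^2\le q^2\cK\int_{\partial B}\ph^2$.

\medskip\noindent\textbf{Part 1: two radial coefficients.} Set
\[
i(r)=\int_\rho^rg(1+h),\qquad j=1+h-i,\qquad a=gj,\qquad b=\frac ig,\qquad Q=a-\la mb .
\]
By \eqref{eq:gh}, $j'=-\la mh/g$, so that $j\ge j(\rho)>0$ and $a>0$. Since $mb\le0$, we also have $Q>0$. Using \eqref{eq:gh} again,
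\begin{equation}\label{eq:ab}
(wa)'=w(\la m+gQ),\qquad \Big(\frac bw\Big)'=\frac Q{wg},\qquad a(1)+\be^2b(1)=\cK .
\end{equation}
On $(0,\rho)$, Lemma \ref{lem:rad}(2) gives $2i=rg-\rho g(\rho)$, and then $2a=\la\kappa r+(\rho g(\rho)-N+2)g$. As $\be>N-1$, parts (1) and (3) of that lemma yield
\begin{equation}\label{eq:aprime}
2a'\ge\la\kappa\quad\text{on }(0,\rho).
\end{equation}

\medskip\noindent\textbf{Part 2: a differential inequality.} By \eqref{eq:l3},
\begin{equation}\label{eq:key}
2z(y-s)\le2z\gamma\le z^2+\gamma^2=z^2+yz-q\be s .
\end{equation}
Hence $y\le z+s(2-q\be/z)$ where $z>0$. Where $z=0$ we have $y=s=0$, and the terms containing $s$ are omitted below. Let
\[
\cW=wu^2(a+bz^2)=(wa)\,u^2+\frac bw\,(wuz)^2 .
\]
From \eqref{eq:l2} and \eqref{eq:ab} we obtain
\begin{align}
\frac{\cW'}{wu^2}&=\la m+gQ-2ay+\frac Qg\,z^2+2bz(\la m-q\be s)\notag\\
&\ge\la m+\frac Qg\,(z-g)^2-2s\,\Theta(r,z),\label{eq:W}
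\end{align}
where
\[
\Theta(r,z)=a(r)\Big(2-\frac{q\be}z\Big)+q\be\,b(r)z .
\]

\medskip\noindent\textbf{Part 3: the bound $\Theta(r,z(r))\le q^2\cK$.} Suppose first that $r\ge\rho$. Integrating $(wz)'\ge-\la w$ over $(r,1)$ and using Lemma \ref{lem:rad}(4), we get $z\le q\bar z\le qg\zeta$. Here $b\ge0$, so $\Theta$ increases with $z$. Since $\zeta\ge Z\ge1$, \eqref{H} gives $2g\le\be(\zeta+1/\zeta)$. Therefore
\begin{equation}\label{eq:outer}
\Theta(r,z)\le\Theta(r,qg\zeta)=j\Big(2g-\frac\be\zeta\Big)+q^2\be\,i\,\zeta\le q^2\be\zeta(j+i)=q^2\cK .
\end{equation}

Suppose now that $r<\rho$, so that $b\le0$. Let $z_+=qg(\rho)\zeta(\rho)$. Then $z_+\ge z(\rho)$ and $z_+\ge q\be$, and $z_+\ge g$ on $(0,\rho]$. For $0<z\le z_+$, \eqref{eq:aprime} and \eqref{eq:outer} give
\begin{equation}\label{eq:inner}
\Theta(r,z)\le a(\rho)\Big(2-\frac{q\be}{z_+}\Big)=\Theta(\rho,z_+)\le q^2\cK .
\end{equation}
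If $z(r)>z_+$, consider $\tilde z(t)=w(r)z(r)/w(t)$ for $t\ge r$. As $wz$ increases on $(0,\rho)$, we have $\tilde z(\rho)\le z(\rho)\le z_+$. So $\tilde z$ reaches $z_+$ at some $t_0\le\rho$. On $(r,t_0)$, \eqref{eq:ab} and \eqref{eq:aprime} give
\[
\frac d{dt}\Theta(t,\tilde z(t))=2a'-\la\kappa\,\frac{q\be}{\tilde z}+\frac{q\be Q}{g\tilde z}\,(\tilde z^2-g^2)\ge0 .
\]
Hence $\Theta(r,z(r))\le\Theta(t_0,z_+)$, and \eqref{eq:inner} applies.

\medskip\noindent\textbf{Part 4: conclusion.} Near $0$ we have $a=O(r)$, $b=O(1/r)$ and $z=O(r)$, so $\cW(0)=0$. At the other end,
\[
\cW(1)=u(1)^2\big(a(1)+q^2\be^2b(1)\big)\le q^2\cK\,u(1)^2 .
\]
Integrating \eqref{eq:W} and using \eqref{eq:l1}, we find
\[
\la\int_Bm_E\ph^2+\int_0^1\frac Qg\,(z-g)^2u^2w\le q^2\cK\int_{\partial B}\ph^2 ,
\]
which proves \eqref{eq:PR}.

Assume that $q=1$ and that equality holds. Then $z=g$, and \eqref{eq:key} is an equality a.e. Thus $\gamma=y-s=g>0$. By \eqref{eq:iso}, almost every set $\{\ph>u(r)\}$ realizes equality in the isoperimetric inequality, and so is a ball. Hence $S=s=0$, and $\ph=u(1)$ on $\partial B$. Moreover $y=g$, so we may assume that $u=U$. Then
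\[
\int_B|\nabla\ph|^2=\la\int_0^1mU^2w-\be=\int_0^1V^2w .
\]
Thus $\ph-1\in H^1_0(B)$ realizes equality in the P\'olya--Szeg\H o inequality, and its rearrangement has no critical point except the origin. By the theorem of Brothers and Ziemer \cite{BZ}, $\ph$ is radial and decreasing. Hence $E=B_\rho$.
\end{proof}

\section{Verification of the hypothesis \eqref{H}}\label{sec:H}

\begin{proposition}\label{prop:H}
If $B_\rho$ solves \eqref{P} for some $\be_0\in(0,\infty)$, then every $\be\ge\be_0$ satisfies \eqref{H}.
\end{proposition}

Set $\be_1=\be-\la_\circ(\be)/\be$, which is an increasing function of $\be$. By Lemma \ref{lem:delta}, we have $\be_1>N-1$, that is $\delta(\be)>0$, for all $\be\ge\be_0$. It remains to prove the second inequality in \eqref{H}.

\subsection{The case $N\ge3$}

On $[\rho,1]$ we have $V\ge\be$. Lemma \ref{lem:rad}(3) gives $(rU)'=U(1-rg)\le0$, so that $rU\ge1$. Therefore
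\[
\big(\be(1+U^2)-2V\big)'=2UV\Big(-\be+\frac\la V+\frac{N-1}{rU}\Big)\le2UV(N-1-\be_1)\le0 .
\]
The function $\be(1+U^2)-2V$ vanishes at $r=1$, so it is nonnegative. Hence $2g\le\be(U+1/U)\le\be(Z+1/Z)$.

\subsection{The case $N=2$}

Here we need more information than $\delta>0$, and we obtain it by moving $B_\rho$ up to the boundary. Consider the condition
\begin{equation}\label{C}
2\int_0^L(e^t-\be_1)_+\,dt\le\be^2L^2 .
\end{equation}
Lemmas \ref{lem:Green} and \ref{lem:num} below show that \eqref{C} holds at $\be_0$ for all $L\le\log(1/\rho)$. It then holds for all $\be\ge\be_0$, since $\be_1$ increases with $\be$. Proposition \ref{prop:H} thus follows from the next lemma.

\begin{lemma}
Let $N=2$ and $\be_1\ge1$. If \eqref{C} holds for all $0<L\le\log(1/\rho)$, then $\be$ satisfies \eqref{H}.
\end{lemma}

\begin{proof}
We use the variable $L=\log(1/r)$, and denote derivatives in $L$ by dots. Let $\vartheta=rV/\be$, $\eta=\la r/g$ and $\omega=rg-\eta$. Then $\vartheta(0)=1$ and
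\[
\dot U=\be\vartheta,\quad \dot Z=\be\vartheta^2,\quad \dot\vartheta=\eta\vartheta,\quad \dot\eta=(\omega-2)\eta,\quad \dot\omega=-\omega^2-2\eta(\omega-1).
\]
The function $\omega$ cannot cross $1$ upwards, and $\dot\omega\le-\omega^2$ while $\omega\ge1$. So $\omega\le\max\{1,1/L\}$, and $\eta/L$ is decreasing. It follows that $\log\vartheta(t)\ge(t/L)^2\log\vartheta(L)$ for $t\le L$. Jensen's inequality now gives $\int_0^L\vartheta^k\ge L\vartheta(L)^{k/3}$ for $k=1,2$. Hence $(U-1)(Z-1)\ge\be^2L^2\vartheta$. As $Z\ge U$ and $\be\vartheta/U=rg$, we obtain
\[
Z+\frac1Z-2=\frac{(Z-1)^2}Z\ge\frac{(Z-1)(U-1)}U\ge\be L^2rg .
\]
It therefore suffices to show that $\varepsilon:=e^L(1-\be/g)$ satisfies $2\varepsilon\le\be^2L^2$. We have $\varepsilon(0)=0$ and $\dot\varepsilon=e^L-\be+\be\la/g^2$. Wherever $\varepsilon>0$ we have $g>\be$, so that $\dot\varepsilon\le e^L-\be_1$. Thus $\varepsilon\le\int_0^L(e^t-\be_1)_+\,dt$, and \eqref{C} concludes the proof.
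\end{proof}

For $0<\tau<1$, define
\[
\psi(\be,\tau)=(1+\be)\sum_{\ell\ge1}\frac{\ell-\be}{\ell(\ell+\be)}\,\tau^{\ell-1}.
\]

\begin{lemma}\label{lem:Green}
Let $N=2$. If $B_\rho$ solves \eqref{P}, then $\psi(\be,\tau)\le\be_1-\be$ for $0<\tau\le(1-\rho)^2$.
\end{lemma}

\begin{proof}
Let $k=\sqrt\la$. In Lemma \ref{lem:trans}, the function $f$ is radial. By the mean value property for $\Delta-\la$, $\Phi(\xi)$ is a positive multiple of $R(\xi,\xi)$. Hence $R(\xi,\xi)\le R(0,0)$ for $|\xi|=r\le1-\rho$. Separation of variables turns this into
\begin{equation}\label{eq:Bessel}
C_0\big(I_0(kr)^2-1\big)+2\sum_{\ell\ge1}C_\ell I_\ell(kr)^2\le0,\qquad C_\ell=-\frac{kK_\ell'(k)+\be K_\ell(k)}{kI_\ell'(k)+\be I_\ell(k)},
\end{equation}
where $I_\ell$ and $K_\ell$ are the modified Bessel functions. Set $\mu_\ell=kI_\ell'(k)/I_\ell(k)$ and $\nu_\ell=-kK_\ell'(k)/K_\ell(k)$. We use the following standard facts. The sequence $\nu_\ell$ is increasing, and $\nu_\ell\ge\ell$. The ratio $I_{\ell+1}/I_\ell$ is decreasing in $\ell$ (Tur\'an's inequality), and $\mu_\ell=\ell+kI_{\ell+1}(k)/I_\ell(k)$. By the Wronskian relation,
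\begin{gather*}
C_\ell I_\ell(k)^2=\frac1{\mu_\ell+\be}-\frac1{\mu_\ell+\nu_\ell}\ge\frac{\ell-\be}{(\mu_\ell+\ell)(\mu_\ell+\be)}\qquad(\ell\ge1),\\
(C_0+C_1)I_1(k)^2=-\frac{\be^2-\be-k^2}{(\mu_0+\be)(\mu_1+1)(\mu_1+\be)}\ge\frac{1-\be_1}{(\mu_1+1)(\mu_1+\be)} .
\end{gather*}
Each $C_\ell$ has the sign of $\nu_\ell-\be$. If $C_0$ were positive, all the $C_\ell$ would be positive, against \eqref{eq:Bessel}. So $C_0\le0$. Moreover $I_0^2-1\le2I_1^2$, because $2I_1'\ge I_0$. Therefore \eqref{eq:Bessel} implies $\sum_{\ell\ge1}\pi_\ell A_\ell r^{2\ell}\le0$, where
\[
A_1=\frac{1-\be_1}{1+\be},\qquad A_\ell=\frac{\ell-\be}{\ell(\ell+\be)}\ \ (\ell\ge2),\qquad \pi_\ell=\frac\ell{\mu_\ell+\ell}\cdot\frac{\ell+\be}{\mu_\ell+\be}\cdot\Big(\frac{I_\ell(kr)}{r^\ell I_\ell(k)}\Big)^2 .
\]
The last factor equals $\exp(-2\int_{kr}^kI_{\ell+1}/I_\ell)$, so all three factors of $\pi_\ell$ increase with $\ell$. The sequence $A_\ell$ changes sign once, from negative to positive. It follows that $\sum_{\ell\geq1} A_\ell r^{2\ell}\le0$, which is the claim with $\tau=r^2$.
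\end{proof}

\begin{lemma}\label{lem:num}
Let $\be\ge\be_1\ge1$ and $L>0$ be real numbers, and set $\tau(L)=(1-e^{-L})^2$. If $\psi(\be,\tau)\le\be_1-\be$ for all $0<\tau\le\tau(L)$, then \eqref{C} holds.
\end{lemma}

\begin{proof}
Termwise, $\psi$ is concave in $\be$, and $\psi/(1+\be)$ is decreasing in $\be$. Let $\cL=-\log(1-\tau)$. For an integer $n\ge1$,
\[
\psi_n(\tau):=\psi(n,\tau)=\frac{n+1}{\tau^{n+1}}\Big((2-\tau^n)\cL-2\sum_{\ell=1}^n\frac{\tau^\ell}\ell\Big).
\]
Suppose that \eqref{C} fails. Then
\begin{equation}\label{eq:chi}
\be^2<\chi(L):=\frac{2(e^L-1-L)}{L^2},
\end{equation}
and $\chi$ is increasing. We reach a contradiction in each of three cases.

\medskip\noindent\textbf{Case $\be\ge3$.} Let $H(\be)=\sum_{\ell\ge1}(\frac1\ell-\frac1{\ell+\be})$. The inequality $\psi\le0$ gives $\cL\le2H(\be)$. Since $H'(\be)\le1/\be$ and $H(3)=11/6$, we have $H(\be)\le\frac{11}6+\log\frac\be3$. At $\tau=\tau(L)$ we have $e^L\le2e^{\cL}$, and so
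\[
\be^2L^2<2e^L\le\tfrac49e^{11/3}\be^2<17.4\,\be^2 .
\]
Hence $L<4.2$. But $\chi(4.2)<7$, which contradicts \eqref{eq:chi}.

\medskip\noindent\textbf{Case $2\le\be\le3$.} Since $\chi(3.2)<4$, we have $L>3.2$ and $\tau(L)>0.92$. Now $\psi_2(0.92)>0.87$ and $\psi_3(0.92)>-0.68$. By concavity, the inequality $\psi(\be,0.92)\le0$ forces $\be>2.5$. Since $\chi(4)<6.25$, we get $L>4$ and $\tau(L)>0.96$. But $\psi_3(0.96)>0.7$, so that $\psi(\be,0.96)>0$, a contradiction.

\medskip\noindent\textbf{Case $\be\le2$.} Write $d=\be_1-1$ and $p=\be-1$, so that $0\le d\le p\le1$. We have $(e^t-\be_1)_+\le e^t-1-\min\{d,t\}$ and $\int_0^L\min\{d,t\}\,dt\ge dL-d^2/2$. The failure of \eqref{C} therefore gives
\begin{equation}\label{eq:n}
n(L):=\frac{e^L-1-L-L^2/2}{L(1+L)}>D+\frac{p^2L^2-d^2}{2L(1+L)},\qquad\text{where } D=\frac{d+pL}{1+L}.
\end{equation}
The function $n$ is increasing. Note also that $D\ge(d+\theta p)/(1+\theta)$ whenever $0\le\theta\le L$.

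Assume first that $L\le1$, and take $\tau=\tau(L)$, so that $L^2e^{-L}\le\tau\le L$. The terms of $\psi$ with $\ell\ge2$ are nonnegative. Keeping the first three terms, we get $d\ge(1-p)\tau/3+\tau^2/5$. The choice $\theta=\tau/3$ then yields $D\ge\tau/3$. Since $\chi(L)\le(1+L/5)^2$ on $[0,1]$, \eqref{eq:chi} gives $d<L/5$. So \eqref{eq:n} implies $n(L)>0.9D\ge0.3L^2e^{-L}$, that is,
\[
\frac{e^L-1-L-L^2/2}{L^3}>0.3\,(1+L)e^{-L}.
\]
On $(0,1]$, the left side is at most $e-5/2<0.219$, and the right side is at least $0.6/e>0.22$. This is a contradiction.

Assume next that $L\ge1$. Then \eqref{eq:n} gives $n(L)>D$. By concavity, $(1-p)\psi_1+p\psi_2\le d-p$ at every $\tau\le\tau(L)$. This reads $\psi_1\le d+\theta p$, with $\theta=\psi_1-\psi_2-1$. Provided that $0\le\theta\le1$, we conclude that
\begin{equation}\label{eq:tab}
n(L)>\frac{\psi_1(\tau)}{\psi_1(\tau)-\psi_2(\tau)}.
\end{equation}
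In each row of the following table, rounded to four decimals, we have $\tau\le\tau(L_-)$ and $0\le\theta\le1$.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$[L_-,L_+]$ & $\tau$ & $\psi_1$ & $\psi_2$ & $\psi_1/(\psi_1-\psi_2)$ & $n(L_+)$\\
\hline\hline
$[1,\,1.33]$ & $0.399$ & $0.2156$ & $-0.9417$ & $0.1863$ & $0.1828$\\
$[1.33,\,1.72]$ & $0.54$ & $0.3685$ & $-0.8569$ & $0.3007$ & $0.2961$\\
$[1.72,\,2.15]$ & $0.67$ & $0.5993$ & $-0.6908$ & $0.4646$ & $0.4612$\\
$[2.15,\,2.6]$ & $0.78$ & $0.9442$ & $-0.3878$ & $0.7089$ & $0.6927$\\
\hline
\end{tabular}
\end{center}
The last two columns contradict \eqref{eq:tab} for $1\le L\le2.6$. Finally, if $L\ge2.6$, then $\tau(L)>0.855$. Since $\psi_2(0.855)>0.04$, we get $\psi(\be,0.855)>0$, a contradiction.
\end{proof}

\section{The threshold (Proof of Theorem \ref{th:main})}\label{sec:proof}

\noindent\textbf{Part 1: the centered ball is optimal on a half-line.} The set
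\[
\cS=\{\be\in(0,\infty):\Lambda(\be)=\la_\circ(\be)\}
\]
is closed in $(0,\infty)$. It is nonempty by Proposition \ref{prop:upper}, and contained in $(\be^-,\infty)$ by Lemma \ref{lem:delta}. So $\be^*=\min\cS$ exists, and $\be^-<\be^*\le\be^+<\infty$.

For $\be\ge\be^*$ we have $\la_\circ(\be^*)\le\Lambda(\be)\le\la_\circ(\be)$. We can thus define a locally Lipschitz function $\hat\be(\be)\in[\be^*,\be]$ by $\la_\circ(\hat\be)=\Lambda(\be)$. By Proposition \ref{prop:H}, $\hat\be$ satisfies \eqref{H}. We apply Proposition \ref{prop:PR} to a solution of \eqref{P}, with the radial parameter $\hat\be$ and $q=\be/\hat\be$. In view of \eqref{eq:der}, we obtain for almost every $\be>\be^*$
\[
\la_\circ'(\hat\be)\,\frac{d\hat\be}{d\be}=\Lambda'(\be)\ge\frac{\hat\be^2}{\be^2}\,\la_\circ'(\hat\be).
\]
In other words, $1/\hat\be-1/\be$ is nonincreasing. This function is nonnegative and vanishes at $\be^*$, so it vanishes identically. Hence $\cS=[\be^*,\infty)$.

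\medskip\noindent\textbf{Part 2: the case $\be\neq\be^*$.} If $\be<\be^*$, Lemma \ref{lem:radial} shows that no solution is radial. If $\be^*<\be<\infty$, then $\Lambda=\la_\circ$ near $\be$. By \eqref{eq:der}, every solution realizes equality in \eqref{eq:PR} with $q=1$, and so coincides with $B_\rho$. The case $\be=+\infty$ was recalled in Section \ref{sec:prelim}.

\medskip\noindent\textbf{Part 3: the case $\be=\be^*$.} Let $\be_n\uparrow\be^*$, and let $E_n=\{\ph_n>\alpha_n\}$ be corresponding solutions, with $\|\ph_n\|_\infty=1$. They are not radial. By $W^{2,p}$ estimates, along a subsequence $\ph_n\to\ph$ in $\mathcal C^1(\overline B)$ and $\alpha_n\to\alpha$. Choose an admissible set $E$ with $\{\ph>\alpha\}\subset E\subset\{\ph\ge\alpha\}$. Since
\[
\int_{E_n}\ph_n^2=\int_B(\ph_n^2-\alpha_n^2)_++c|B|\alpha_n^2\longrightarrow\int_E\ph^2,
\]
we have $\cF(\ph,E)=0$ at $\be^*$. So $E$ is a solution, with eigenfunction $\ph$. By Lemma \ref{lem:radial}, it suffices to show that $E\ne B_\rho$.

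Suppose that $E=B_\rho$. Then $\nabla\ph\neq0$ away from the origin, so for large $n$ the sets $\partial E_n$ are radial graphs converging to $\partial B_\rho$ in $\mathcal C^1$. As $\ph_n$ is not radial, some angular derivative $x_i\partial_j\ph_n-x_j\partial_i\ph_n$ is not zero. Let $v_n$ be this function, normalized in $H^1(B)$. It has zero mean on every centered sphere. Differentiating the weak form of \eqref{eq:EV} along rotations gives, for all $\phi\in H^1(B)$,
\[
\int_B\nabla v_n\cdot\nabla\phi+\be_n\int_{\partial B}v_n\phi=\Lambda(\be_n)\Big(\int_Bm_{E_n}v_n\phi+(\kappa+1)\alpha_n\int_{\partial E_n}\frac{v_n\phi}{|\nabla\ph_n|}\Big).
\]
Along a subsequence, $v_n$ converges weakly to some $v$. The traces on $\partial E_n$, viewed as functions on the unit sphere, converge strongly in $L^2$ to the trace of $v$ on $\partial B_\rho$. The choice $\phi=v_n$ shows that $v\neq0$. Moreover, $v$ solves the limit equation and has zero spherical means.

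Thus $v$ has a nonzero coefficient $f(r)$ along some spherical harmonic of degree $\ell\ge1$, and $f=O(r)$ at $0$. Let $\mathfrak q$ be the form \eqref{eq:q} for $E=B_\rho$ and $r_1=\rho$. Since $\ell(\ell+N-2)\ge N-1$, the limit equation gives $\mathfrak q(f)\le0$. On the other hand, $V$ is a positive solution of the Euler equation of $\mathfrak q$ on $(0,1)$, and $V'(1)+\be^*V(1)=\delta(\be^*)>0$. Hence
\[
\mathfrak q(f)=\int_0^1\Big(\Big(\frac fV\Big)'\Big)^2V^2w+\frac{\delta(\be^*)}{\be^*}\,f(1)^2>0 .
\]
This contradiction completes the proof. \qed

\end{document}
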